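\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{frontmatter}

\title{A short proof of the semicycle criterion for second-order delay
differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman, Domoshnitsky and Stavroulakis found a threshold for the semicycle
length of oscillatory solutions of
\begin{equation*}
x''(t)+p(t)x(t-\tau(t))=0,\quad t\geq s,
\end{equation*}
with bounded measurable $p$ and $\tau\geq0$. A solution whose semicycles do
not exceed the threshold is bounded, and it tends to zero if they stay
uniformly below it. We give a short, self-contained proof, with the same
threshold and including the critical case. One elementary estimate, obtained
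by adding a parabola, controls both the descent to a zero and the ascent from
it. No Sturm-type theorem and no continuity with respect to parameters is
needed. The proof also gives an explicit rate of decay, and the same authors'
delay criterion for $p\leq0$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This note concerns the delay differential equation
\begin{equation}
x''(t)+p(t)x(t-\tau(t))=0,\quad t\geq s,  \label{eq}
\end{equation}
where $p$ and $\tau\geq0$ are measurable and essentially bounded, and $p$ may
change sign. Let $\tau_m$ be the essential supremum of $\tau$ on
$[s,+\infty)$. A solution is defined on $[s-\tau_m,+\infty)$, has a locally
absolutely continuous derivative, and satisfies \eqref{eq} almost everywhere.
It is \emph{oscillatory} if its set of zeros is unbounded. A
\emph{semicycle} is an interval $(a,b)$ on which $x\neq0$, with
$x(a)=x(b)=0$. Zeros need not be simple or isolated.

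The link between short semicycles and decay goes back to Myshkis
\cite{Myshkis}. For continuous parameters and $p\geq0$, he showed that
rapidly oscillating solutions are bounded if $\tau_m\sqrt{\sup p}\leq2\sqrt2$,
and tend to zero if this inequality is strict. For first-order equations with
a coefficient of arbitrary sign, Stavroulakis and Braverman \cite{SB}
obtained a critical semicycle length that depends on the delay. The
second-order counterpart is the main theorem of Braverman, Domoshnitsky and
Stavroulakis \cite[Theorem 14]{BDS}. When $|p|\leq1$, their threshold is
$\Psi(1,\tau_m)+\vartheta_{\tau_m}$, the sum of an ascent time and a descent
time. Both are defined below.

The only earlier proof we know is the one in \cite{BDS}, and it has three
parts. The descent is estimated by a backward comparison theorem, which rests
on the comparison theorem of Du and Kwong \cite{DK} and on a separation
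theorem from the theory of Azbelev \cite{Azbelev}. The ascent is estimated by
induction along a sequence of majorants depending on an amplitude ratio
$\rho$. Finally, the resulting time $\Psi(\rho,\Delta)$ is shown to be
strictly monotone and continuous in $\rho$.

Our starting point is that the descent time and the ascent time are both less
than $2$. On so short an interval, a solution that exceeds a comparison
function by at most $d$ in fact exceeds it by at most $d/2$, and hence not at
all. This gives the following simplifications.

\begin{enumerate}
\item One lemma, with a proof of a few lines, replaces the comparison
theorems for both the descent and the ascent.

\item The lemma bounds the solution at every point of a semicycle, and the
contraction factor is read off from that bound. The parameter $\rho$, and the
study of the dependence on it, disappear.
\end{enumerate}

Several ingredients are borrowed. The parabola in Lemma \ref{compare} is the
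classical device for two-point problems on short intervals, in the tradition
of Picard and de la Vall\'ee Poussin \cite{VP}; see \cite{Azbelev,BDK} for
test functions in delay equations. Bounding the delayed term by a maximum
over the past is an idea familiar from Yorke \cite{Yorke}. The two comparison
functions, which define the threshold, come from \cite{Myshkis} and
\cite{BDS}. As in \cite{BDS,SB}, we split a semicycle at its extremum and
iterate along a sequence of zeros. Everything we use is proved here.

Sections 2 and 3 treat the descent and the ascent, and Section 4 contains the
main result, Theorem \ref{main}. Section 5 applies the same estimates when
$p\leq0$, and Section 6 comments on their scope.

\section{Descent to a zero}

As in \cite{BDS,Myshkis}, we rescale time so that
\begin{equation}
|p(t)|\leq1\quad\text{a.e.}  \label{norm}
\end{equation}
Fix a solution $x$ and a number $\Delta\geq\tau_m$. For a continuous function
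$v$, put
\begin{equation*}
v^*(t):=\max_{u\in[t-\Delta,t]}|v(u)|,
\end{equation*}
which is again continuous. Until Section 5, we use \eqref{eq} only through
the inequality
\begin{equation}
|x''(t)|\leq x^*(t)\quad\text{for a.e. }t\geq s+\Delta.  \label{ineq}
\end{equation}

\begin{lemma}\label{compare}
Let $s+\Delta\leq t_0<t_1\leq t_0+2$. Let $\varphi\geq0$ be continuous on
$[t_0-\Delta,t_1]$, and let its restriction to $[t_0,t_1]$ be of class $C^2$
with $\varphi''=-\varphi^*$. If $|x|\leq\varphi$ on $[t_0-\Delta,t_0]$ and at
$t_1$, then both functions $\varphi\pm x$ are nonnegative and concave on
$[t_0,t_1]$.
\end{lemma}

\begin{proof}
Let $d$ be the least nonnegative number such that $|x|\leq\varphi+d$ on
$[t_0-\Delta,t_1]$. By \eqref{ineq},
\begin{equation}
(\varphi\pm x)''\leq x^*-\varphi^*\leq d\quad\text{a.e. on }[t_0,t_1].
\label{d}
\end{equation}
Thus $\varphi(t)\pm x(t)+\frac d2(t-t_0)(t_1-t)$ is concave on $[t_0,t_1]$.
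It is nonnegative at both ends, and therefore in between. Since
$(t-t_0)(t_1-t)\leq1$, we get $|x|\leq\varphi+d/2$. Hence $d=0$, and
\eqref{d} gives the concavity.
\end{proof}

The comparison function for the descent is the solution $r$ of
\begin{equation*}
r''(t)=-r(t-\Delta)\ \text{ for }t\geq0,\qquad r(t)=1\ \text{ for }t\leq0,
\qquad r'(0)=0.
\end{equation*}
It is obtained by the method of steps if $\Delta>0$. If $\Delta=0$, it equals
$\cos t$ for $t\geq0$.

\begin{lemma}[cf. \cite{Myshkis}]\label{r}
The function $r$ has a first zero $\vartheta=\vartheta_\Delta\leq\sqrt3$, and
it is strictly decreasing on $[0,\vartheta]$.
\end{lemma}

\begin{proof}
If $r>0$ on $[0,T)$, then $r$ is concave and strictly decreasing on $[0,T]$.
So $r(t-\Delta)\geq r(t)\geq1-t/T$ there, and
\begin{equation*}
1\geq1-r(T)=\int_0^T(T-t)\,r(t-\Delta)\,dt\geq\frac{T^2}{3}.\qedhere
\end{equation*}
\end{proof}

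From now on we write
\begin{equation*}
h:=\vartheta+\Delta,\qquad m(z):=\max_{t\in[z-h,z]}|x(t)|.
\end{equation*}

\begin{corollary}\label{descent}
If $x(z)=0$ and $z\geq s+h$, then $|x(t)|\leq m(z)\,r(\vartheta+t-z)$ for
$t\in[z-h,z]$.
\end{corollary}

\begin{proof}
By monotonicity, $r^*(t)=r(t-\Delta)=-r''(t)$ on $[0,\vartheta]$. Apply Lemma
\ref{compare} on $[z-\vartheta,z]$ with $\varphi(t)=m(z)\,r(\vartheta+t-z)$.
\end{proof}

\section{Ascent from a zero}

We first recall how the ascent time is defined in \cite{BDS}. Consider the
continuous function
\begin{equation*}
g(t):=r(\vartheta+t-\Delta)\ \text{ for }0\leq t\leq\Delta,\qquad
g(t):=0\ \text{ for }t>\Delta.
\end{equation*}
Starting from $y_0\equiv1$, put $f_n:=\max\{y_n,g\}$ and define $\varpi_n>0$
and $y_{n+1}$ by
\begin{equation}
\int_0^{\varpi_n}u f_n(u)\,du=1,\qquad
y_{n+1}(t):=\int_0^{\varpi_n}\min\{u,t\}f_n(u)\,du,\quad t\geq0.
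\label{iter}
\end{equation}
Then $y_{n+1}'(t)=\int_t^{\varpi_n}f_n(u)\,du$ on $[0,\varpi_n]$. So,
inductively, $y_{n+1}$ is concave, rises from $0$ to $1$ on $[0,\varpi_n]$
and equals $1$ afterwards, and every step is well defined. The functions
$y_n(-t)$ are the functions $\beta_n(t)$ of \cite[Lemma 9]{BDS} for $\rho=1$,
with the order of integration exchanged. The constant $\Psi(1,\Delta)$ of
that paper is, by definition,
\begin{equation*}
\Psi:=\lim_{n\to\infty}\varpi_n.
\end{equation*}
The next lemma checks that this definition makes sense. Its monotonicity step
follows \cite{BDS}.

\begin{lemma}\label{y}
The limits $\Psi\in(0,\sqrt3]$ and $y:=\lim y_n$ exist. The function $y$
increases strictly from $0$ to $1$ on $[0,\Psi]$, equals $1$ afterwards, and
satisfies
\begin{equation}
y''=-\max\{y,g\}\ \text{ on }[0,\Psi],\qquad y'(\Psi)=0.  \label{yeq}
\end{equation}
If $\Delta=0$, then $\Psi=\vartheta=\pi/2$.
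\end{lemma}

\begin{proof}
Clearly $y_1\leq y_0$. If $y_n\leq y_{n-1}$, then $f_n\leq f_{n-1}$ and
$\varpi_n\geq\varpi_{n-1}$. The difference $y_n-y_{n+1}$ is then concave on
$[0,\varpi_{n-1}]$, vanishes at $0$, and is nonnegative from $\varpi_{n-1}$
on, so $y_{n+1}\leq y_n$. Thus both sequences are monotone.

Since $y_n$ is concave and $y_n(\varpi_n)=1$, we have $y_n(u)\geq u/\varpi_n$
on $[0,\varpi_n]$, and \eqref{iter} gives $1\geq\varpi_n^2/3$. Hence
$\Psi\leq\sqrt3$, and $y>0$ on $(0,+\infty)$. By dominated convergence,
\eqref{iter} holds with $\Psi$, $y$, $\max\{y,g\}$ in place of $\varpi_n$,
$y_{n+1}$, $f_n$. This gives the stated properties of $y$. If $\Delta=0$,
then $g=0$ and $y(t)=\cos(\Psi-t)$ on $[0,\Psi]$, so $\Psi=\pi/2$.
\end{proof}

A second application of Lemma \ref{compare} now bounds a whole semicycle.

\begin{lemma}\label{ascent}
Let $(a,b)$ be a semicycle with $a\geq s+h$, and let $|x|\leq M$ on
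$[a-h,b]$. Then
\begin{equation}
|x(t)|\leq M\min\{y(t-a),\,r(\vartheta+t-b)\},\quad t\in[a,b].
\label{envelope}
\end{equation}
In particular, if $|x(w)|=M$ for some $w\in(a,b)$, then
\begin{equation}
w-a\geq\Psi,\qquad b-w\geq\vartheta.  \label{times}
\end{equation}
The first inequality in \eqref{times} is strict if $\Delta>0$ and $m(a)<M$.
\end{lemma}

\begin{proof}
Translate time and scale $x$ so that $a=0$ and $M=1$. The bound by
$r(\vartheta+t-b)$ is trivial for $t\leq b-\vartheta$, and otherwise follows
from Corollary \ref{descent} with $z=b$. For the bound by $y$, put
\begin{equation*}
\varphi(t):=r(\vartheta+t)\ \text{ for }t\leq0,\qquad
\varphi(t):=y(t)\ \text{ for }t\geq0.
\end{equation*}
This function falls to $\varphi(0)=0$ and then rises, so
$\varphi^*=\max\{y,g\}=-\varphi''$ on $[0,\Psi]$. Corollary \ref{descent}
with $z=0$ gives
\begin{equation}
|x|\leq m(0)\,\varphi\leq\varphi\quad\text{on }[-\Delta,0].  \label{past}
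\end{equation}
At $t_1:=\min\{b,\Psi\}$ we have $x(t_1)=0$ or $\varphi(t_1)=1$. Hence, by
Lemma \ref{compare}, the functions $y\pm x$ are nonnegative and concave on
$[0,t_1]$. Since $y=1$ on $(t_1,b]$, this proves \eqref{envelope}, and
\eqref{times} follows.

Suppose now that $\Delta>0$ and $w=\Psi$, with $x(w)=1$, say. Then $t_1=\Psi$
and $x'(\Psi)=0$. The nonnegative concave function $y-x$ vanishes at $\Psi$
together with its derivative. As it lies below its tangent there, $x=y$ on
$[0,\Psi]$. By \eqref{yeq} and \eqref{ineq}, $g\leq|x''|\leq x^*$ a.e. on
this interval. Continuity and \eqref{past} yield
\begin{equation*}
g(0)\leq x^*(0)\leq m(0)\,\varphi^*(0)=m(0)\,g(0).
\end{equation*}
Since $g(0)=r(\vartheta-\Delta)>0$, we get $m(0)\geq1$, which proves the last
assertion.
\end{proof}

The last step, comparing second derivatives at the zero, is adapted from the
beginning of the proof of \cite[Lemma 13]{BDS}.

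\section{The threshold for semicycle length}

We can now prove \cite[Theorem 14]{BDS}. In this section $\Delta=\tau_m$, so
that $\Psi+\vartheta=\Psi(1,\tau_m)+\vartheta_{\tau_m}$.

\begin{theorem}\label{main}
Let \eqref{norm} hold, and let $x$ be an oscillatory solution of \eqref{eq}.
\begin{enumerate}
\item[(i)] Suppose that every semicycle has length at most $\Psi+\vartheta$
if $\tau_m>0$, and less than $\pi$ if $\tau_m=0$. Then $x$ is bounded.

\item[(ii)] Suppose that every semicycle has length at most $c$, where
$0<c<\Psi+\vartheta$. Then $x(t)\to0$ exponentially as $t\to+\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We claim that, for every zero $\xi\geq s+h$,
\begin{equation}
|x(t)|\leq m(\xi),\quad t\geq\xi-h.  \label{bounded}
\end{equation}
If not, there is a zero $\eta>\xi$ with $M:=\max_{[\xi,\eta]}|x|>m(\xi)$. Let
$w$ be the first point of $[\xi,\eta]$ where $|x|=M$, and let
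$(a,b)\subset[\xi,\eta]$ be the semicycle containing $w$. Then $|x|\leq M$ on
$[a-h,b]$ and $m(a)<M$. Lemma \ref{ascent} gives $b-a>\Psi+\vartheta$ if
$\tau_m>0$, and $b-a\geq\pi$ if $\tau_m=0$. Both contradict the hypothesis.

(ii) Put $\kappa:=c/(\Psi+\vartheta)\in(0,1)$ and
\begin{equation}
q:=\max\{y(\kappa\Psi),\,r(\vartheta-\kappa\vartheta)\}\in(0,1).  \label{q}
\end{equation}
Every point $t$ of a semicycle $(a,b)$ satisfies $t-a\leq\kappa\Psi$ or
$b-t\leq\kappa\vartheta$. The hypothesis of (i) holds, so by \eqref{bounded}
we may take $M=m(\xi)$ in \eqref{envelope} for all semicycles after $\xi$.
Therefore
\begin{equation}
|x(t)|\leq q\,m(\xi),\quad t\geq\xi.  \label{contract}
\end{equation}
The interval $[\xi+h,\xi+h+c]$ contains a zero $\xi'$, and
$m(\xi')\leq q\,m(\xi)$. Iterating, we obtain
\begin{equation*}
|x(t)|\leq m(\xi)\,q^{(t-\xi)/(h+c)},\quad t\geq\xi.\qedhere
\end{equation*}
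\end{proof}

\section{Oscillatory solutions for negative coefficient}

When $p\leq0$, the equation itself limits the duration of the ascent, and no
assumption on the semicycles is needed.

\begin{theorem}\label{negative}
Let $-1\leq p\leq0$, and let $\Delta>0$ satisfy
$\tau_m\leq\min\{\Delta,\Psi\}$, where $\Psi=\Psi(1,\Delta)$. Then every
oscillatory solution of \eqref{eq} is bounded. If $\tau_m<\Psi$, it tends to
zero.
\end{theorem}

\begin{proof}
Let $(a,b)$ be a semicycle with $a\geq s$. If $a+\tau_m<b$, then \eqref{eq}
shows that $|x|$ is convex on $[a+\tau_m,b]$, and it vanishes at $b$. So in
all cases $|x|$ attains its maximum over $[a,b]$ only at points
$w\leq a+\tau_m$. A failure of \eqref{bounded} would produce, as before, such
a point with $w>a+\Psi$. Hence \eqref{bounded} holds. Evaluating
\eqref{envelope} at the maximum points gives \eqref{contract} with
$q=y(\tau_m)$. If $\tau_m<\Psi$, then $q<1$, and we iterate along zeros that
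are at least $h$ apart.
\end{proof}

The delay bound $\gamma$ in \cite[Theorem 21]{BDS} is defined by
$\Psi(1,\gamma)=\gamma$. After rescaling, that theorem is the case
$\Delta=\gamma$ of Theorem \ref{negative}. For recent work on the
nonoscillatory solutions when $p\leq0$, see \cite{S}.

\section{Discussion}

For large delays, the factor \eqref{q} has a closed form.

\begin{example}
Let $\tau_m\geq2\sqrt2$. On $[0,\sqrt2]$ we have $r(t)=1-t^2/2$, $g(t)=1$ and
$y(t)=1-(\sqrt2-t)^2/2$, so $\vartheta=\Psi=\sqrt2$. If the semicycles have
length at most $c<2\sqrt2$, then \eqref{contract} holds with
$q=1-(2\sqrt2-c)^2/8$.
\end{example}

The proof of Theorem \ref{main} uses only \eqref{ineq}. It therefore applies
unchanged to equations with several delays and $\sum_i|p_i|\leq1$, and to any
nonlinear or distributed-delay equation whose solutions satisfy \eqref{ineq}.

We have not improved the threshold itself. Its sharpness for $\tau_m=0$ and
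for $\tau_m\geq2\sqrt2$ is discussed in \cite[Section 6]{BDS}. The question
raised there, of the best bound for $0<\tau_m<2\sqrt2$, is not settled by our
argument.

\end{document}
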